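# Forces whose 2D Navier–Stokes attractor contains zero: capacity, entropy, and a hyperviscous counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foias, Jolly, Yang and Zhang proved that the forces for which zero lies in the global attractor of the periodic 2D Navier–Stokes equations form a meagre subset of $C^\infty$. We prove that this set is pluripolar, hence Lebesgue null, in every finite-dimensional space of forces containing one fixed two-mode force. For every nonzero trigonometric polynomial force, zero lies outside the attractor for all viscosities outside a closed set of capacity zero and local box dimension zero. Bounded sets of exceptional forces are uniformly analytic and have $\varepsilon$-entropy $O(\log\frac1\varepsilon\log\log\frac1\varepsilon)$. Finally, for hyperviscosity of sufficiently high order, we construct a nonzero force whose attractor does contain zero.

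## 1. Known and new results

Let $H$ be the space of real, divergence-free, mean-zero $L^2$ vector fields on $(\mathbb R/2\pi\mathbb Z)^2$, with norm $|\cdot|$. Let $A=-\Delta$, and let $B(u,v)$ be the projection of $u\cdot\nabla v$ onto $H$. Consider

$$u_t+\nu Au+B(u,u)=g,\qquad g\in H. \tag{1}$$

The global attractor $\mathcal A_{\nu,g}$ is the set of values of the *complete bounded solutions*, that is, the solutions defined and bounded in $H$ for all $t\in\mathbb R$. Constantin asked for a proof that $0\in\mathcal A_{\nu,g}$ only if $g=0$ (see [1]). By scaling, $\mathcal A_{\nu,g}=\nu\mathcal A_{1,g/\nu^2}$. Put

$$Z=\{g\in H:0\in\mathcal A_{1,g}\},\qquad Z_R=\{g\in Z:|g|\le R\},$$

$$E(g)=\{\nu>0:0\in\mathcal A_{\nu,g}\}=\{\nu>0:\nu^{-2}g\in Z\}.$$

### Previous results

Dascaliuc, Foias and Jolly [3] showed that $Z\subset D(A)$. They also excluded forces that are heavily weighted in high modes relative to the Grashof number. Foias, Jolly, Lan, Rupam, Yang and Zhang [2] proved $Z\subset C^\infty$ with explicit bounds.

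The strongest general result I know of is due to Foias, Jolly, Yang and Zhang [1]. Every $g\in Z$ belongs to a class $E_b=D(e^{b\log^2(A^{1/2}+e)})$ with $b>0$, and consequently $Z$ is meagre in $C^\infty\cap H$. They also exclude eigenfunctions of $A$.

That meagreness theorem rests on regularity alone. Its exceptional set contains every analytic force, so it gives no information about forcing on finitely many modes, or about varying the viscosity with such a force fixed.

### New results

Call a trigonometric polynomial *interacting* if its Fourier support lies neither on one line through the origin nor on one circle centred at the origin. An example is $(\sin x_2,\sin 2x_1)$. Say that $g$ has *Gaussian decay* if $|\hat g(K)|\le Ce^{-\rho|K|^2}$ for some $C,\rho>0$.

**Theorem 1 (finite-dimensional families).** Let $\mathcal V\subset H$ be a nonzero finite-dimensional linear subspace. Assume one of the following:

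- $\mathcal V$ contains an interacting trigonometric polynomial;
- $\mathcal V$ contains a force without Gaussian decay;
- $\mathcal V$ consists of trigonometric polynomials.

Then $Z\cap\mathcal V$ is closed, and is pluripolar in the complexification $\mathcal V_{\mathbb C}$. In particular, it has Lebesgue measure zero in $\mathcal V$.

It follows that $Z\cap\mathcal Y$ is closed and nowhere dense in every topological vector space $\mathcal Y$ that embeds continuously in $H$ and contains an interacting trigonometric polynomial $h$. Indeed, $Z$ is closed in $H$ (Section 2), and Theorem 1 applied to $\operatorname{span}\{g,h\}$ shows that no $g$ is an interior point. Taking $\mathcal Y=C^\infty\cap H$ strengthens the theorem of [1]. One may also take an analytic class, or the exceptional class $E_b$ itself.

**Theorem 2 (almost every viscosity).**

**(a)** If $g\neq0$ is a trigonometric polynomial, or if $g$ does not have Gaussian decay, then $E(g)$ is closed in $(0,\infty)$ and has logarithmic capacity zero. In particular, its Hausdorff dimension is zero.

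**(b)** Let $g\in H$ be arbitrary and let $h$ be an interacting trigonometric polynomial. Then $E(g+\varepsilon h)$ has capacity zero for all real $\varepsilon$ outside a set of capacity zero.

**(c)** Let $g\ne0$ be a trigonometric polynomial and $I\subset(0,\infty)$ a compact interval. There is $c>0$ such that, for all large $n$, the set

$$\{\nu\in I:\operatorname{dist}_H(0,\mathcal A_{\nu,g})\le n^{-6n}\}$$

is covered by $n$ intervals of length $e^{-c\log^2n}$. In particular, $E(g)\cap I$ has box dimension zero.

**Theorem 3 (the whole exceptional set).** For every $R$, the set $Z_R$ is compact in $H$ and bounded in $D(e^{\sigma A^{1/2}})$ for some $\sigma=\sigma(R)>0$. The number $\mathcal N(\varepsilon)$ of $\varepsilon$-balls of $H$ needed to cover it satisfies, for small $\varepsilon$,

$$\log\mathcal N(\varepsilon)\le C_R\log\frac1\varepsilon\,\log\log\frac1\varepsilon .$$

For comparison, a ball of $E_b$ has $\log\mathcal N(\varepsilon)\ge\exp(c\sqrt{\log(1/\varepsilon)})$. Finite box dimension means $\log\mathcal N(\varepsilon)=O(\log(1/\varepsilon))$.

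**Theorem 4 (a hyperviscous counterexample).** There is $\alpha_0$ such that, for all $\alpha\ge\alpha_0$ and $\nu>0$, there is a nonzero real-analytic $g\in H$ for which

$$u_t+\nu A^\alpha u+B(u,u)=g$$

has a complete bounded solution with $u(0)=0$.

Constantin's question for (1) itself is not settled here. Also, Theorem 2(a) omits the forces that have both infinite Fourier support and Gaussian decay. Theorem 2(b) covers these only after an arbitrarily small perturbation.

### Sources of ideas

Time-Taylor series were applied to this problem in [1]. I use the known principle that a power series with polynomial coefficients of linearly growing degree converges either for all parameters or only on a pluripolar set; see Pérez-Marco [7] and Ribón [8]. The use of extreme Fourier modes is in the spirit of Elgindi, Hu and Šverák [9]. Covering by means of a smoothing estimate is standard for attractors [10].

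The main new ingredients are the two-sided estimate of Proposition 5, the doubling argument in Section 5, and the construction in Section 6.

## 2. Preliminaries

Until Section 6 we take $\nu=1$. The constants $c,C>0$ may change from line to line, but do not depend on the indices $m,n,j,K$.

### Cited facts

**(F1)** [4, Ch. 12] For each $R$ there are $r\in(0,1]$ and $M$ such that, if $|g|\le R$, every complete bounded solution extends holomorphically to $|\operatorname{Im}t|<2r$, with values in $D(A)_{\mathbb C}$ and $|Au(t)|\le M$.

**(F2)** [5] If $g$ ranges over a bounded subset of $D(e^{A^{1/2}})$, the attractors lie in one bounded subset of $D(e^{\sigma A^{1/2}})$, for some $\sigma>0$.

**(F3)** [6] A subset of $\mathbb C^d$ is *pluripolar* if it lies in $\{\varphi=-\infty\}$ for some plurisubharmonic $\varphi\not\equiv-\infty$ on $\mathbb C^d$. Proper complex subspaces and countable unions of pluripolar sets are pluripolar. Pluripolar subsets of $\mathbb R^d$ are Lebesgue null in $\mathbb R^d$. For $d=1$, pluripolar means capacity zero, which implies Hausdorff dimension zero.

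If $F$ is compact and not pluripolar, and $F'$ is bounded, the Bernstein–Walsh inequality gives a constant $C$ such that

$$\sup_{F'}|p|\le C^{\deg p}\sup_F|p|\quad\text{for every polynomial }p.$$

### Closedness and smoothness

By (F1) and Arzelà–Ascoli, any sequence of complete bounded solutions with bounded forces has a subsequence converging in $H^1$, locally uniformly in time. Passing to the limit in (1) gives

$$g_i\to g\text{ in }H,\quad \operatorname{dist}(0,\mathcal A_{1,g_i})\to0\quad\Longrightarrow\quad g\in Z. \tag{2}$$

In particular, $Z$ is closed.

We recall the bootstrap of [2,3]. Let $g\in Z_R$, and let $u$ be a complete bounded solution with $u(0)=0$. Then $g=u'(0)$, so

$$Au(t)=u'(0)-u'(t)-B(u(t),u(t)).$$

By Cauchy's estimate, an $H^j$ bound on a strip, with $j\ge2$, gives an $H^{j+1}$ bound on any narrower strip. Hence

$$\|g\|_{H^j}+\sup_{|\operatorname{Im}t|\le r}\big(\|u(t)\|_{H^j}+\|u'(t)\|_{H^j}\big)\le C_{R,j}\quad\text{for all }j. \tag{3}$$

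Thus $Z_R$ is compact.

### The Taylor series

Put $\omega=\operatorname{curl}u$ and $f=\operatorname{curl}g$. Equation (1) becomes $\omega_t+A\omega=f+Q(\omega,\omega)$, where

$$\widehat{Q(a,b)}(K)=\sum_{p+q=K}\chi(p,q)\hat a(p)\hat b(q),\qquad \chi(p,q)=\frac{p\times q}{2}\Big(\frac1{|q|^2}-\frac1{|p|^2}\Big).$$

Here $p,q\in\mathbb Z^2\setminus\{0\}$ and $p\times q=p_1q_2-p_2q_1$. The symbol $\chi$ is symmetric. Since $|p\times q|\le|p+q|\min(|p|,|q|)$,

$$|\chi(p,q)|\le|p+q|. \tag{4}$$

Write $\|a\|_\sigma=\sum_Ke^{\sigma|K|}|\hat a(K)|$. For smooth, possibly complex, $f$ and $a$, the formal solution $\sum_nP_n(f;a)t^n$ with initial value $a$ is given by

$$P_0=a,\qquad(n+1)P_{n+1}=\delta_{n0}f-AP_n+\sum_{i+j=n}Q(P_i,P_j). \tag{5}$$

Put $P_n(f)=P_n(f;0)$. This is a polynomial in $f$ of degree at most $n$. If $g$ is smooth, $|g|\le R$ and $u_0\in\mathcal A_{1,g}$, then (F1) and Cauchy's estimate give

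$$|\hat P_n(f;\operatorname{curl}u_0)(K)|\le C_R^n\qquad(n\ge1,\ K\in\mathbb Z^2). \tag{6}$$

Sorting by degree, we write $\sum_nP_n(sf)t^n=\sum_{m\ge1}s^m\omega_m(t)$. Then

$$\hat\omega_1(t,K)=b_{|K|^2}(t)\hat f(K),\qquad b_\lambda(t)=\frac{1-e^{-\lambda t}}\lambda,$$

$$\omega_m'+A\omega_m=\sum_{i=1}^{m-1}Q(\omega_i,\omega_{m-i}),\qquad\omega_m(0)=0\quad(m\ge2). \tag{7}$$

If $\hat f$ is supported in $|K|\le N$, then $\omega_m$ is entire in $t$ and $\hat\omega_m$ is supported in $|K|\le mN$.

**The non-interacting case.** Let $g\ne0$ be a non-interacting trigonometric polynomial. Then $Q(\omega_1,\omega_1)=0$, so the formal solution is $\omega_1$. By time analyticity, a complete bounded solution through zero would have vorticity $\omega_1$, which is unbounded as $t\to-\infty$. Therefore $g\notin Z$.

## 3. The growth of the Taylor coefficients

Put $\Gamma_n=(n/\log^2n)^n$. We write $[t^n]$ for the coefficient of $t^n$.

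**Proposition 5.** Let $f$ be a real, mean-zero, interacting trigonometric polynomial. For every large $n$ there is a frequency $K$ such that the polynomial $p_n(s)=\hat P_n(sf)(K)$ satisfies

$$c^n\Gamma_n\le\max_{|s|\le1}|p_n(s)|\le\max_{|s|\le n}|p_n(s)|\le C^n\Gamma_n .$$

### Step 1. The upper bound

Let $\hat f$ be supported in $|K|\le N$. Define $a_1=\|f\|_0$ and $a_m=N\sum_{i=1}^{m-1}a_ia_{m-i}$. This is the Catalan recursion, so $a_m\le C^m$.

We claim that $\|[t^n]\omega_m\|_0\le[t^n]\Omega_m$ for all $m,n$, where

$$\Omega_m(t)=a_mt^{2m-1}e^{N^2m^2t}.$$

This is clear for $m=1$. By induction and (4), the right side of (7) is majorized coefficientwise by $mN\sum_i\Omega_i\Omega_{m-i}$. Since $i^2+(m-i)^2\le m^2$, it is therefore majorized by

$$(2m-1)a_mt^{2m-2}e^{N^2m^2t}=\Omega_m'-N^2m^2\Omega_m.$$

On the relevant modes $A$ has norm at most $N^2m^2$. The claim now follows by induction on $n$.

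Consequently, for $|s|\le n$, and with $j=n+1-2m$,

$$\|P_n(sf)\|_0\le\sum_{1\le m\le(n+1)/2}(Cn)^m\frac{(Nm)^{2j}}{j!}.$$

Put $x=m/n\in(0,1]$. We use $1/j!\le e^nn^{-j}$, $x^{-x}\le e$ and $x^2n^{-x}\le1/\log^2n$. Each term of the sum is at most

$$C^nn^{n+1-m}x^{2n+2-4m}\le C^nn^n(x^2n^{-x})^n\le C^n\Gamma_n.$$

This proves the upper bound, for every $K$.

### Step 2. An interaction that cannot cancel

Let $\Sigma=-\Sigma$ be the support of $\hat f$, and choose $k\in\Sigma$ of maximal length. Order $\mathbb Z^2$ by comparing the pairs $(k\cdot p,\ k\times p)$ lexicographically. This total order $\prec$ is compatible with addition, and $k=\max\Sigma$.

Split $\Sigma\setminus\{\pm k\}$ into three symmetric sets:

- $L$, the vectors parallel to $k$;
- $S$, the vectors of length $|k|$;
- $D$, the remaining vectors.

When these sets are nonempty, denote their maxima by $l$, $v$ and $d$ respectively. By symmetry, $k\cdot v\ge0$, $k\cdot d\ge0$, and $l=\theta k$ with $0<\theta<1$.

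A pair $\{p,q\}\subset\Sigma$ with $\chi(p,q)\ne0$ is of one of two types.

1. It contains an element of $D$. Then $p+q\preceq k+d$, with equality only for the pair $\{k,d\}$.
2. It has one element in $L$ and one in $S$. Then $p+q\preceq l+v$, with equality only for the pair $\{l,v\}$.

Since $f$ is interacting, at least one of the pairs $\{k,d\}$, $\{l,v\}$ exists. Each has $\chi\ne0$ when it exists. Let $K_2$ be the larger of their sums. Then $\hat\omega_2$ is supported in $\{K\preceq K_2\}$, and in either case

$$K_2\prec2k,\qquad k\times K_2\ne0,\qquad k\cdot K_2>0,\qquad|K_2|>|k|. \tag{8}$$

We claim that $\hat\omega_2(\cdot,K_2)\not\equiv0$. If only one pair has sum $K_2$, the source in (7) at $K_2$ is a nonzero multiple of a product $b_\lambda b_\mu$, and the claim follows.

Otherwise $K_2=k+d=l+v$, and the source is

$$b_{|k|^2}\big(\gamma b_{|d|^2}+\gamma'b_{|l|^2}\big),\qquad\gamma\gamma'\ne0.$$

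It can vanish identically only if $|d|=|l|$, that is, $|K_2-k|=|K_2-v|$. Since $|k|=|v|$, this means $K_2\cdot(k-v)=0$. But

$$K_2\cdot(k-v)=(\theta k+v)\cdot(k-v)=(\theta-1)(|k|^2-k\cdot v)\ne0.$$

The claim follows.

### Step 3. An exact scalar chain

For $m\ge2$ put

$$K_m=K_2+(m-2)k,\qquad\kappa_m=|K_m|^2,\qquad y_m(t)=\hat\omega_m(t,K_m).$$

By (8), $|K_m|\ge|K_2|>|k|$ and $\kappa_m\ge(m-2)^2$.

By induction, $\hat\omega_m$ is supported in $\{K\preceq K_m\}$. Indeed, the terms of (7) with both indices at least 2 have frequencies $\preceq2K_2+(m-4)k\prec K_m$. For $m\ge3$, the other two terms have frequencies $\preceq K_m$, and they reach $K_m$ only through the pair $\{k,K_{m-1}\}$. This also shows that

$$y_m'+\kappa_my_m=\gamma_mb_{|k|^2}(t)\,y_{m-1},\qquad y_m(0)=0\quad(m\ge3),$$

where

$$\gamma_m=\hat f(k)\,(k\times K_2)\big(|K_{m-1}|^{-2}-|k|^{-2}\big).$$

In particular, $|\gamma_m|\ge c>0$.

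Reverse time by setting $Y_2(\tau)=y_2(-\tau)$ and $Y_m(\tau)=y_m(-\tau)/(\gamma_3\cdots\gamma_m)$. Then $Y_m=T_mY_{m-1}$, where

$$T_mY(\tau)=\int_0^\tau e^{\kappa_m(\tau-\rho)}\beta(\rho)Y(\rho)\,d\rho,\qquad\beta(\rho)=\frac{e^{|k|^2\rho}-1}{|k|^2}.$$

### Step 4. The lower bound

Suppose $Y$ has nonnegative Taylor coefficients. Then so do $T_mY$ and

$$\tau T_mY-T_m(\tau Y)=\int_0^\tau(\tau-\rho)e^{\kappa_m(\tau-\rho)}\beta(\rho)Y(\rho)\,d\rho. \tag{9}$$

By Step 2, the entire function $Y_2$ has an expansion $\sum_{i\ge0}c_i\tau^{\ell+i}$ with $c_0\ne0$. Let $T=T_m\cdots T_3$, and write $T(\tau^\ell)=\sum_jz_j\tau^j$.

All $z_j$ are nonnegative. The differential equation defining $T_m$ gives $jz_j\ge\kappa_mz_{j-1}$. Combining this with repeated use of (9), we obtain

$$0\le[\tau^n]T(\tau^{\ell+i})\le z_{n-i}\le(n/\kappa_m)^iz_n, \tag{10}$$

where $z_j=0$ for $j<0$.

Since $\beta(\rho)=\rho+O(\rho^2)$, the first nonzero $z_j$ has index $n_0=\ell+2(m-2)$, and

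$$z_{n_0}=\prod_{i=1}^{m-2}\frac1{\ell+2i}\ge\frac1{n_0!}.$$

Hence $z_n\ge\kappa_m^{\,n-n_0}/n!$ for $n\ge n_0$.

Now take $m=\lfloor n/\log n\rfloor$. Then $n/\kappa_m\to0$, so for large $n$ inequality (10) gives

$$|[\tau^n]Y_m|\ge z_n\Big(|c_0|-\sum_{i\ge1}|c_i|(n/\kappa_m)^i\Big)\ge\tfrac12|c_0|z_n.$$

Since $n_0\log n\le Cn$, we conclude that

$$|[t^n]y_m|\ge c^n\,\frac{(m-2)^{2n}\,n^{-2n_0}}{n^n}\ge c^n\Gamma_n.$$

Choose $K=K_m$. Then $[t^n]y_m$ is the coefficient of $s^m$ in $p_n$, and Cauchy's estimate finishes the proof. ∎

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 1

Closedness follows from (2). If $\mathcal V$ consists of non-interacting trigonometric polynomials, then $Z\cap\mathcal V=\{0\}$ by Section 2. It remains to treat the first two hypotheses.

Suppose $Z\cap\mathcal V$ is not pluripolar. Then some compact set $F=Z_R\cap\mathcal V$ is not pluripolar. It spans $\mathcal V$, so all elements of $\mathcal V$ are smooth by (3).

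Each function $g\mapsto\hat P_n(\operatorname{curl}g)(K)$ is a polynomial of degree at most $n$ on $\mathcal V_{\mathbb C}$. By (6), it is bounded by $C^n$ on $F$. Fix any $g\in\mathcal V$ and put $f=\operatorname{curl}g$. The Bernstein–Walsh inequality gives

$$\max_{|s|\le1}|\hat P_n(sf)(K)|\le C^n\qquad(n\ge1,\ K\in\mathbb Z^2). \tag{11}$$

Since $\Gamma_n^{1/n}\to\infty$, Proposition 5 shows that $g$ is not an interacting trigonometric polynomial.

The coefficient of $s$ in $\hat P_n(sf)(K)$ is $(-|K|^2)^{n-1}\hat f(K)/n!$. So (11) also gives

$$|\hat f(K)|\,\frac{|K|^{2j}}{j!}\le(j+1)C^{j+1}\qquad(j\ge0).$$

Multiplying by $(2C)^{-j}$ and summing over $j$ shows that $g$ has Gaussian decay. Since $g\in\mathcal V$ was arbitrary, both hypotheses fail. This is a contradiction. ∎

### Proof of Theorem 2

**(a)** Apply Theorem 1 to $\mathcal V=\mathbb Rg$. The locally biholomorphic change of variable $s=\nu^{-2}$ preserves sets of capacity zero.

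**(b)** Let $\mathcal V=\operatorname{span}\{g,h\}$. By Theorem 1 there is a plurisubharmonic $\varphi\not\equiv-\infty$ on $\mathcal V_{\mathbb C}$ that equals $-\infty$ on $Z\cap\mathcal V$.

The points $s(g+\varepsilon h)$, with $s,\varepsilon\in\mathbb C$, contain an open subset of $\mathcal V_{\mathbb C}$. Hence for some $s_0$ the subharmonic function $\varepsilon\mapsto\varphi(s_0(g+\varepsilon h))$ is not identically $-\infty$. It is then finite outside a set of capacity zero.

For each $\varepsilon$ at which it is finite, $s\mapsto\varphi(s(g+\varepsilon h))$ is subharmonic and not identically $-\infty$. Therefore $\{s>0:s(g+\varepsilon h)\in Z\}$ has capacity zero.

**(c)** If $g$ is non-interacting, the set is empty for large $n$, by (2) and the end of Section 2. So let $g$ be interacting, and let $p_n$ and $K$ be as in Proposition 5. The parameter $s=\nu^{-2}$ ranges over a fixed compact interval.

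*First we show that*

$$\nu\in I,\quad\operatorname{dist}(0,\mathcal A_{\nu,g})\le n^{-6n}\quad\Longrightarrow\quad|p_n(s)|\le C^n. \tag{12}$$

There is $u_0\in\mathcal A_{1,sg}$ with $|u_0|\le Cn^{-6n}$. Put $a_0=\operatorname{curl}u_0$. By Cauchy–Schwarz and (F2), for a fixed small $\sigma>0$,

$$\|a_0\|_\sigma\le C|u_0|^{1/2}|e^{4\sigma A^{1/2}}u_0|^{1/2}\le Cn^{-3n}.$$

For any complex $a$ with $\|a\|_\sigma\le1$, put $x_j=\|P_j(sf;a)\|_{\sigma(1-j/n)}$. By (4) and (5),

$$(j+1)x_{j+1}\le Cn^2\Big(1+x_j+\sum_{i=0}^jx_ix_{j-i}\Big)\qquad(0\le j<n).$$

Induction gives $x_j\le(3Cn^2)^j$. The Schwarz lemma on the complex line through $a_0$ now yields, for large $n$,

$$|\hat P_n(sf;a_0)(K)-p_n(s)|\le2(3Cn^2)^n\|a_0\|_\sigma\le1.$$

Together with (6), this proves (12).

*Next we locate the points where $|p_n|\le C^n$.* Choose $s_0$ with $|s_0|\le1$ and $|p_n(s_0)|\ge c^n\Gamma_n$. Let $J$ be the number of zeros of $p_n$ in $|z-s_0|\le\sqrt n$, counted with multiplicity. Jensen's formula on $|z-s_0|\le n-1$ and Proposition 5 give

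$$J\log\frac{n-1}{\sqrt n}\le Cn,\qquad\text{so}\qquad J\le\frac{C_1n}{\log n}.$$

Put $\delta=\exp(-\log^2n/(2C_1))$, and suppose $s$ is at distance at least $\delta$ from these $J$ zeros. There are at most $n$ other zeros $z$, and for large $n$ each satisfies $|s-z|\ge\frac12|s_0-z|$. Factoring $p_n$, we get

$$|p_n(s)|\ge|p_n(s_0)|\,2^{-n}\Big(\frac\delta{\sqrt n}\Big)^J\ge c^n\Gamma_nn^{-n/2}=\Big(\frac{c\sqrt n}{\log^2n}\Big)^n.$$

For large $n$ this exceeds the bound in (12). Thus every $s$ in (12) lies within $\delta$ of one of at most $n$ points. Since $\nu\mapsto\nu^{-2}$ is bi-Lipschitz on $I$, the covering statement follows.

In particular, for small $\eta$ the set $E(g)\cap I$ is covered by $\exp(C\sqrt{\log(1/\eta)})$ intervals of length $\eta$. Its box dimension is therefore zero. ∎

## 5. Proof of Theorem 3

Compactness was proved in Section 2. Let $\mathcal T$ be the set of pairs $(g,u)$ with $g\in Z_R$ and $u$ a corresponding complete bounded solution satisfying $u(0)=0$. Constants in this section depend only on $R$.

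### Analyticity

For $(g,u)\in\mathcal T$ and $0\le\rho<r$, put

$$w_j(\rho)=\sum_K|K|^j\max_{|t|\le\rho}|\hat\omega(t,K)|,\qquad M_j=\sup_{\rho<r}\frac{(r-\rho)^jw_j(\rho)}{j!}.$$

By (3), these quantities are finite, and $M_0,M_1\le C_0$ for a constant $C_0\ge6$.

We have $A\omega=\omega'(0)-\omega'+Q(\omega,\omega)$. Cauchy's estimate and (4) give, for $0<\delta<r-\rho$,

$$w_{j+2}(\rho)\le\frac2\delta w_j(\rho+\delta)+\sum_{i=0}^{j+1}\binom{j+1}{i}w_i(\rho)w_{j+1-i}(\rho).$$

Take $\delta=(r-\rho)/(j+2)$ and use $r\le1$. This gives

$$M_{j+2}\le6M_j+\sum_{i=0}^{j+1}M_iM_{j+1-i}.$$

So $M_j$ is dominated by the increasing Catalan-type sequence defined by $\bar M_0=C_0$ and $\bar M_{j+1}=2\sum_{i=0}^j\bar M_i\bar M_{j-i}$. Hence $M_j\le C^{j+1}$. Since $f=\omega'(0)$,

$$\sum_K|K|^j|\hat f(K)|\le\frac2r\,w_j(r/2)\le C^{j+1}j!.$$

Summing against $\sigma^j/j!$ with $\sigma=1/(2C)$ proves the uniform analytic bound.

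### Two smoothing estimates

Write $\|z\|=|A^{1/2}z|$. Take $(g_1,u_1),(g_2,u_2)\in\mathcal T$, and put $w=u_1-u_2$ and $h=g_1-g_2$. We claim that

$$\|w(t+1)\|\le C(|w(t)|+|h|)\quad(t\in\mathbb R),\qquad\|h\|\le C(|w(-1)|+|h|). \tag{13}$$

Consider a smooth solution of

$$z_t+Az+B(u_1,z)+B(z,u_2)=F$$

on $[a,b]$, where $\frac12\le b-a\le1$. By (3), the two terms involving $B$ have $H$-norm at most $C\|z\|$. Testing with $z$ and with $(t-a)Az$, and then using the equation to bound $z_t$, gives

$$\|z(b)\|^2+\int_a^b\big(\|z\|^2+(t-a)|z_t|^2\big)dt\le C\Big(|z(a)|^2+\int_a^b|F|^2dt\Big). \tag{14}$$

Taking $z=w$ and $F=h$ proves the first estimate in (13). On the interval $[-1,0]$, it also gives a time $t_0\in[-\frac34,-\frac12]$ with

$$|w_t(t_0)|^2+\int_{-1}^0\|w\|^2dt\le C(|w(-1)|+|h|)^2.$$

Now apply (14) on $[t_0,0]$ to $z=w_t$. Here $F=-B(u_1',w)-B(w,u_2')$, so $|F|\le C\|w\|$. Both solutions vanish at time zero, so $w_t(0)=h$. The second estimate in (13) follows.

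### A doubling argument

For $\mathcal S\subset\mathcal T$, let $d(\mathcal S)$ be the $H$-diameter of its set of forces. Let $d_j(\mathcal S)$ be the $H$-diameter of its set of values $u(-j)$.

The embedding $D(A^{1/2})\subset H$ is compact. So (13) provides an integer $J$, independent of $\delta$ and $j$, with the following properties.

- **(i)** If $d,d_j\le\delta$, then $\mathcal S$ splits into at most $J$ pieces with $d_{j-1}\le\delta/2$.
- **(ii)** If $d,d_1\le\delta$, then $\mathcal S$ splits into at most $J$ pieces with $d\le\delta/2$.

**Claim.** Let $m=2^i$. If $d,d_m\le\delta$, then $\mathcal S$ splits into at most $J^{m(i+1)}$ pieces with $d\le2^{-m}\delta$.

For $i=0$ this is (ii). Assume it holds for $m=2^i$, and suppose $d,d_{2m}\le\delta$. Subdivide in four stages.

1. Apply (i) $m$ times with the same $\delta$, to obtain $d_m\le\delta$.
2. Apply the induction hypothesis, to obtain $d\le2^{-m}\delta$.
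3. Each piece still has $d_{2m}\le\delta$. Start again from time $-2m$ and apply (i) with $\delta,\delta/2,\dots,2^{1-m}\delta$ in turn. This is allowed because now $d\le2^{-m}\delta$. We obtain $d_m\le2^{-m}\delta$.
4. Apply the induction hypothesis again, to obtain $d\le2^{-2m}\delta$.

The number of pieces is at most $J^{2m+2m(i+1)}=J^{2m(i+2)}$. This proves the claim.

All the diameters $d(\mathcal T)$ and $d_j(\mathcal T)$ are bounded by one constant $\delta_0$. Apply the claim to $\mathcal T$, with $m$ the least power of two such that $2^{-m}\delta_0<\varepsilon$. Then $m=O(\log(1/\varepsilon))$, and

$$\log\mathcal N(\varepsilon)\le m(1+\log_2m)\log J.$$

This is the required bound. ∎

## 6. Proof of Theorem 4

The scaling $u(t)\mapsto\lambda u(\lambda t)$ replaces $(\nu,g)$ by $(\lambda\nu,\lambda^2g)$. So we may take $\nu=18^{-\alpha}$, with $\alpha\ge1$. Mode $K$ is then damped at the rate $\mu_K=(|K|^2/18)^\alpha$.

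It suffices to construct a solution that is bounded for $t\le0$ and vanishes at $t=0$. Its forward continuation is global and bounded by the usual energy estimates.

### Three slow modes

We use real, even vorticities with frequencies in the lattice $\Lambda=\mathbb Z(3,0)+\mathbb Z(1,3)$. This class is preserved by $Q$. The shortest nonzero vectors of $\Lambda$ are $\pm k_1,\pm k_2,\pm k_3$, where

$$k_1=(3,0),\qquad k_2=(-1,-3),\qquad k_3=(-2,3),\qquad k_1+k_2+k_3=0.$$

Their squared lengths are $9,10,13$. All other nonzero vectors of $\Lambda$ have squared length at least $25$. Let $\Pi$ be the projection onto these six frequencies.

For $\omega=\sum_j2a_j\cos(k_j\cdot x)$, the equation $\omega'=\Pi Q(\omega,\omega)$ reads

$$a_1'=c_1a_2a_3,\qquad a_2'=-c_2a_1a_3,\qquad a_3'=c_3a_1a_2,$$

with $(c_1,c_2,c_3)=(\frac{27}{130},\frac4{13},\frac1{10})$. Introduce linear coordinates $(X,Y,U)$ by

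$$X+U=\sqrt{c_2c_3}\,a_1,\qquad Y=\sqrt{c_1c_3}\,a_2,\qquad X-U=\sqrt{c_1c_2}\,a_3.$$

Add the constant force $f_*$ with coordinates $(-1,1,0)$. The system becomes

$$X'=YX-1,\qquad Y'=1-X^2+U^2,\qquad U'=-YU. \tag{15}$$

**Lemma 6.** The solution $\omega_*=(X_*,Y_*,0)$ of (15) with zero initial value exists for all $t\le0$, and tends to $(1,1,0)$ as $t\to-\infty$.

*Proof.* In reversed time $\tau=-t$, we have $\dot X=1-YX$ and $\dot Y=X^2-1$. The first equation gives $X>0$ for $\tau>0$. With $\xi=\log X$, we obtain $Y=e^{-\xi}-\dot\xi$ and

$$\ddot\xi+e^{-\xi}\dot\xi+e^{2\xi}-1=0.$$

The energy $\frac12\dot\xi^2+\frac12e^{2\xi}-\xi$ has compact sublevel sets, and its derivative is $-e^{-\xi}\dot\xi^2\le0$. So the solution is global and bounded. LaSalle's invariance principle gives $(\xi,\dot\xi)\to(0,0)$. ∎

Let $e_3$ be the vorticity with coordinates $(0,0,1)$.

**Lemma 7.** There are bounded linear maps $F\mapsto V=\mathcal GF$ and $F\mapsto\phi(F)$, from $C_b((-\infty,0];\mathbb R^3)$ to itself and to $\mathbb R$ respectively, such that

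$$V'=2\Pi Q(\omega_*,V)+\phi(F)e_3+F,\qquad V(0)=0.$$

*Proof.* The linearization of (15) along $\omega_*$ is block diagonal. The block acting on $(V_1,V_2)$ satisfies

$$\begin{pmatrix}Y_*&X_*\\-2X_*&0\end{pmatrix}\longrightarrow\begin{pmatrix}1&1\\-2&0\end{pmatrix}\qquad(t\to-\infty).$$

The limit has eigenvalues $(1\pm i\sqrt7)/2$. So the propagator of this block, from a time $\tau\le0$ to an earlier time $t$, has norm at most $Ce^{-c(\tau-t)}$. Solving backward from zero gives bounded $V_1,V_2$.

The third equation is $V_3'=-Y_*V_3+\phi+F_3$. Put $G(t,\tau)=\exp(-\int_\tau^tY_*)$. Since $Y_*\to1$, we have $0<G(t,\tau)\le Ce^{-(t-\tau)/2}$ for $\tau\le t\le0$. Take

$$V_3(t)=\int_{-\infty}^tG(t,\tau)(\phi+F_3(\tau))\,d\tau,\qquad\phi=-\frac{\int_{-\infty}^0G(0,\tau)F_3(\tau)\,d\tau}{\int_{-\infty}^0G(0,\tau)\,d\tau}.$$

Then $V_3(0)=0$, and all the required bounds hold. ∎

### Restoring the other modes

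Let $\mathcal X$ be the Banach space of functions on $t\le0$ whose Fourier coefficients are real, continuous in $t$, even in $K$, and supported in $\Lambda\setminus\{0\}$, with norm

$$\|\omega\|_{\mathcal X}=\sum_Ke^{|K|}\sup_{t\le0}|\hat\omega(t,K)|.$$

Identify $\Pi\mathcal X$ with $C_b((-\infty,0];\mathbb R^3)$. By (4), $\Pi Q$ is a bounded bilinear map on $\mathcal X$. For $K\in\Lambda$ with $|K|\ge5$, put

$$N_K[a,b](t)=\int_{-\infty}^te^{-\mu_K(t-\tau)}\,\widehat{Q(a,b)}(\tau,K)\,d\tau.$$

Let $\mathcal K(a,b)\in(1-\Pi)\mathcal X$ have Fourier coefficients $N_K[a,b](t)-N_K[a,b](0)$. By (4),

$$\|\mathcal K(a,b)\|_{\mathcal X}\le10(18/25)^\alpha\|a\|_{\mathcal X}\|b\|_{\mathcal X}.$$

On $\Pi\mathcal X$, the operator $\nu A^\alpha$ has norm $(13/18)^\alpha$. Put $\eta=10(18/25)^\alpha+(13/18)^\alpha$, so that $\eta\to0$ as $\alpha\to\infty$.

We seek $\omega=\omega_*+V+W$, with $V\in\Pi\mathcal X$ and $W\in(1-\Pi)\mathcal X$, such that

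$$W=\mathcal K(\omega,\omega),\qquad V=\mathcal GF, \tag{16}$$

where

$$F=\Pi\big[Q(V,V)+2Q(\omega_*+V,W)+Q(W,W)\big]-\nu A^\alpha(\omega_*+V).$$

For $\|V\|_{\mathcal X}\le1$ and small $\eta$, the first equation in (16) is a contraction in $W$ on the unit ball. Its solution $W(V)$ has norm and Lipschitz constant at most $C\eta$.

Substitute $W(V)$ into the second equation. On the ball $\|V\|_{\mathcal X}\le\rho\le1$, the map $V\mapsto\mathcal GF$ is bounded by $C(\rho^2+\eta)$ and has Lipschitz constant at most $C(\rho+\eta)$. Here $C$ is independent of $\alpha$ and $\rho$. Choosing first $\rho$ small and then $\alpha$ large makes this map a contraction of the ball. So (16) has a solution.

By construction, $\omega$ is bounded for $t\le0$ and $\omega(0)=0$. Differentiating (16) mode by mode gives

$$\omega_t+\nu A^\alpha\omega=Q(\omega,\omega)+f,$$

where $f$ is independent of time:

$$\Pi f=f_*+\phi(F)e_3,\qquad\hat f(K)=-\mu_KN_K[\omega,\omega](0)\quad(|K|\ge5).$$

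The $Y$-coordinate of $\Pi f$ is $1$, so $f\ne0$. For $|K|\ge5$,

$$|\hat f(K)|\le\sup_{t\le0}|\widehat{Q(\omega,\omega)}(t,K)|\le C|K|e^{-|K|}.$$

Hence $f$ is real-analytic. The fields $u(t),g\in H$ with curls $\omega(t),f$ prove the theorem. ∎

**Remark.** The same contraction, with $W=0$, $\alpha=1$ and $\nu$ small, gives a counterexample for the Galerkin projection of the ordinary equation (1) onto the frequencies $\pm k_1,\pm k_2,\pm k_3$. So Constantin's statement cannot be deduced only from the positivity of $A$ and the identities $(B(u,u),u)=(B(u,u),Au)=0$.
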